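# A short proof of the semiclassical Eliasson normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vũ Ngọc's microlocal normal form for commuting pseudodifferential operators at a nondegenerate critical point of arbitrary Williamson type. The original proof quotes two substantial results: the singular Poincaré lemma and Eliasson's smooth normal form theorem. We prove both. One elementary lemma about a single linear vector field drives the classical and the quantum arguments.

## 1. Statement and previous work

On $\mathbb R^{2n}$ put $\omega=d\xi\wedge dx$, $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$ and $H_f=\{f,\cdot\}$. Thus $\omega(\cdot,H_f)=df$.

By Williamson's classification [Wi], a Cartan subalgebra of the quadratic forms has, in suitable linear symplectic coordinates, a standard basis $q=(q_1,\dots,q_n)$. This means that $\mathbb R^{2n}$ is a sum of *blocks* of the following kinds:

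- elliptic: $\mathbb R^2$ with the form $x^2+\xi^2$;
- hyperbolic: $\mathbb R^2$ with the form $x\xi$;
- focus-focus: $\mathbb R^4$ with the forms $x_1\xi_2-x_2\xi_1$ and $x_1\xi_1+x_2\xi_2$.

Let $X_j=H_{q_j}$, and let $Q_j$ be the Weyl quantization of $q_j$. A function is *invariant* if every $X_j$ annihilates it. All functions are $C^\infty$.

**Theorem A** (Vũ Ngọc [V]). *Let $P=(P_1,\dots,P_n)$ be classical $h$-pseudodifferential operators of order $0$ on an $n$-manifold $Y$, with real principal symbols $p_j$ and $[P_i,P_j]=O(h^\infty)$. Suppose that all $p_j$ and $dp_j$ vanish at $z_0\in T^*Y$, and that the Hessians span a Cartan subalgebra with standard basis $q$.*

*Then there is an elliptic Fourier integral operator $U$, associated with a symplectic germ $\phi:(\mathbb R^{2n},0)\to(T^*Y,z_0)$, such that the following hold microlocally near $0$, modulo $O(h^\infty)$.*

*(a) Each $U^{-1}P_jU$ commutes with all the $Q_k$.*

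*(b) $U^{-1}PU=\mathcal M\,(Q-\alpha(h))$. Here $\mathcal M$ is an invertible $n\times n$ matrix of pseudodifferential operators commuting with the $Q_k$, and $\alpha(h)\sim\sum_{m\ge1}h^m\alpha^{(m)}$ with $\alpha^{(m)}\in\mathbb C^n$.*

*(c) $\alpha^{(1)}=-M(0)^{-1}\operatorname{sub}P(z_0)$, where $M$ is the principal symbol of $\mathcal M$ and $\operatorname{sub}$ denotes the subprincipal symbol.*

*If the $P_j$ are formally self-adjoint, $U$ can be taken microlocally unitary.*

Its classical counterpart is the following.

**Theorem B** (Eliasson [E1]). *Let $f=q+O(|z|^3)$ be an $n$-tuple of real, Poisson commuting germs at $0$. There is a symplectic germ $\phi$, tangent to the identity at $0$, such that $f\circ\phi$ is invariant.*

### Previous proofs

The simplest route to Theorem A that I know in the literature has three parts.

1. **Theorem B.** It comes from Eliasson's thesis [E1]. The elliptic case is published in [E2] and [DM], and the case $n=1$ is in [CV]. Miranda [Mi] studied the symplectic linearization for general types. For a single focus-focus block, Vũ Ngọc and Wacheux [VW] filled gaps in the original treatment, and Chaperon [Ch] gave a short deduction from his linearization theorems for group actions. See also [Wa].

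2. **The singular Poincaré lemma.** It was stated in [E1] and proved in general by Miranda and Vũ Ngọc [MV]. Their proof treats the three kinds of blocks separately and uses results from [Mi] and [GS]. Each inductive step has to correct the terms found earlier.

3. **Quantization** [V]. This uses a chamber-by-chamber description of the invariant functions. It also uses the microlocal normal form at regular points, to show that the commutant of $Q$ is commutative.

### What is new

The statements are known. The proof is simpler in each of the three parts.

- The Poincaré lemma is proved in one pass, with no corrections and no separate focus-focus case. The key is property (i) of Lemma 2.
- Quantization needs neither the chamber description nor the regular normal form.
- Theorem B is proved for all types at once, by induction over the coordinate subspaces. This induction never distinguishes between kinds of blocks, and uses no Sternberg-type theorem, action integrals or Nash–Moser iteration.

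A reader who grants Theorem B, as [V] does, needs only Sections 2 and 3. Sections 4 and 5 prove Theorem B.

Several devices are borrowed. Integrating flat functions along a hyperbolic flow is classical [GS]. Lemma 5 is a case of Tougeron's implicit function theorem [T], reproved here. Lemma 6 uses Moser's path method [Mo]. For one block, the scheme "Birkhoff form, flat Morse lemma, symplectic correction" is that of [VW]. The conjugation order by order in $h$ follows [V].

### What is assumed

Besides the theorems of Darboux, Williamson and Borel, we use only the standard semiclassical calculus [Z, Chapters 4, 11, 14].

**(S1)** Microlocally on an open set $\Omega\subset\mathbb R^{2n}$ and modulo $O(h^\infty)$, Weyl symbols identify classical operators with $C^\infty(\Omega)[[h]]$. Adjoints correspond to complex conjugation. Composition corresponds to the Moyal product $f\star g=fg+\frac h{2i}\{f,g\}+\cdots$, whose terms are bidifferential operators. The bracket
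$$[f,g]_\star=\tfrac ih(f\star g-g\star f)=\{f,g\}+O(h^2)$$
equals $\{f,g\}$ when $f$ is quadratic.

**(S2)** (Egorov) Every symplectic germ $\phi$ has a microlocally unitary quantization $U_0$. If $P$ is classical with principal symbol $p$, then $U_0^{-1}PU_0$ is classical with principal symbol $p\circ\phi$.

## 2. The linear problem

Let $z_b$ denote the coordinates of the block $b$. Put $\Sigma_b=\{z_b=0\}$ and $\Sigma=\bigcup_b\Sigma_b$. A function is *flat* on a set if it vanishes there together with all its derivatives. We use four elementary facts.

**(E1)** The $2n$ vectors $\nabla q_j$, $X_j$ are pairwise orthogonal. If $q_j$ belongs to the block $b$, then $|\nabla q_j|=|X_j|$ is a positive constant times $|z_b|$. So off $\Sigma$ the $X_j$ span $\ker dq$, and invariant functions are locally functions of $q$. In particular, invariant functions Poisson commute.

**(E2)** In suitable complex linear coordinates on each block, the $q_j$ span the same space as the products $u_jv_j$, and the $X_j$ span the same space as the fields $u_j\partial_{u_j}-v_j\partial_{v_j}$. So the $X_j$ are diagonal on monomials, and invariant polynomials are polynomials in $q$. This also applies to any set of blocks, with the other variables as parameters.

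**(E3)** Let $g$ be flat on $\Sigma_b$. Multiply it by a homogeneous function of $z_b$ that is smooth for $z_b\neq0$, such as $|z_b|^{-2}$. The product is smooth, and is flat on every $\Sigma_{b'}$ on which $g$ is flat.

**(E4)** (Borel) Let $g_m(y,t)$ be smooth in $y$ and a homogeneous polynomial of degree $m$ in $t$. Let $\theta\in C_c^\infty(\mathbb R)$ be real and equal to $1$ near $0$. If $\varepsilon_m\to0$ fast enough, then $\sum_m\theta(|t|^2/\varepsilon_m)g_m$ converges in $C^\infty$ and has Taylor series $\sum g_m$ along $t=0$. We call it a *Borel sum in $t$*.

From now on $\Omega$ is a product over the blocks. The factor is a disc for an elliptic block, and otherwise it is
$$\{|x|<\varepsilon,\quad|\xi|<\varepsilon,\quad2|x||\xi|<\varepsilon^2\}.$$
These sets form a basis of star-shaped neighbourhoods of $0$.

**Lemma 1.** *If $g\in C^\infty(\Omega)$ is invariant, there are invariant $a_j,g_j\in C^\infty(\Omega)$ with*
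$$dg=\sum a_j\,dq_j,\qquad g=g(0)+\sum g_jq_j.$$

*Proof.* By (E1), the first formula holds off $\Sigma$, with the invariant coefficients $a_j=dg(\nabla q_j)/|\nabla q_j|^2$. Let $b$ be the block of $q_j$. By (E2) and (E4), $g=G+g'$, where $g'$ is flat on $\Sigma_b$ and $G$ is a smooth function of the forms of $b$ and of the variables of the other blocks. Then
$$a_j=\partial G/\partial q_j+dg'(\nabla q_j)/|\nabla q_j|^2,$$
which is smooth on $\Omega$ by (E3). Integrating along rays gives the second formula, with $g_j(z)=\int_0^12t\,a_j(tz)\,dt$. ∎

**Lemma 2.** *Fix $j$. Every $g\in C^\infty(\Omega)$ can be written $g=X_j\chi+F$ on $\Omega$, in such a way that:*

*(i) $X_kF=0$ for every $k$ such that $X_kg\in X_jC^\infty(\Omega)$;*

*(ii) $X_k\chi=0$ for every $k\ne j$ such that $X_kg=0$;*

*(iii) $\chi$ and $F$ are real if $g$ is, and are flat on every $\Sigma_b$ on which $g$ is flat.*

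*Proof.* The flow $\varphi_s$ of $X_j$ is either a rotation or a saddle. For a rotation of period $T$, take
$$F=\frac1T\int_0^Tg\circ\varphi_s\,ds,\qquad\chi=\frac1T\int_0^Ts\,g\circ\varphi_s\,ds.$$
Both operations commute with every $X_k$, and the first annihilates $X_jC^\infty(\Omega)$. The claims follow.

For a saddle, $\varphi_s(x,\xi)=(e^sx,e^{-s}\xi)$ on one block $z_b=(x,\xi)$. Let $\sum g_{lm}$ be the Taylor series of $g$ along $\Sigma_b$, where $g_{lm}$ has degree $l$ in $x$ and $m$ in $\xi$. Then $X_jg_{lm}=(l-m)g_{lm}$.

Each $g_{ll}$ is a homogeneous polynomial in the entries of $x\otimes\xi$. Take Borel sums in $x\otimes\xi$ and in $z_b$ respectively:
$$F=\sum_l\theta\Big(\frac{|x|^2|\xi|^2}{\varepsilon_l}\Big)g_{ll},\qquad\chi_0=\sum_{l\ne m}\theta\Big(\frac{|z_b|^2}{\varepsilon_{l+m}}\Big)\frac{g_{lm}}{l-m}.$$
If $X_kg\in X_jC^\infty(\Omega)$, then $X_kg_{ll}=(X_kg)_{ll}=0$. Since $|x|^2|\xi|^2$ is invariant, this proves (i).

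The remainder $g'=g-F-X_j\chi_0$ is flat on $\Sigma_b$. Let $\kappa$ be a smooth real function of $|\xi|/|x|$, equal to $1$ for $|\xi|\le|x|/2$ and to $0$ for $|\xi|\ge2|x|$. By (E3), $\kappa g'$ is smooth and flat on $\Sigma_b$. Put
$$\chi_1=\int_{-\infty}^0(\kappa g')\circ\varphi_s\,ds-\int_0^\infty\big((1-\kappa)g'\big)\circ\varphi_s\,ds,$$
where each integrand is taken to be zero wherever its cutoff vanishes.

On the support of the first integrand we have $|e^{-s}\xi|\le2e^s|x|$, and hence $|e^{-s}\xi|^2\le2|x||\xi|$. So $\varphi_sz$ stays in $\Omega$, and its $b$-component has norm at most $3e^{-|s|}|z_b|$. The second integrand is symmetric. By flatness, the derivatives of order $m$ of both integrands are
$$O\big(e^{m|s|}(e^{-|s|}|z_b|)^K\big)\quad\text{for every }K,$$
locally uniformly in $\Omega$. Thus $\chi_1$ is smooth and flat on $\Sigma_b$, and $X_j\chi_1=\kappa g'+(1-\kappa)g'=g'$.

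Take $\chi=\chi_0+\chi_1$. For $k\ne j$, the field $X_k$ commutes with $\varphi_s$ and annihilates all the cutoffs, which gives (ii). If $g$ is flat on $\Sigma_b$, then $F=\chi_0=0$. The other blocks enter only as parameters, so (iii) holds. ∎

Call $(g_1,\dots,g_n)$ a *cocycle* if $X_ig_j=X_jg_i$ for all $i,j$.

**Lemma 3** (singular Poincaré lemma). *Every cocycle on $\Omega$ can be written $g_j=X_j\chi+F_j$ on $\Omega$, with all $F_j$ invariant. The functions $\chi,F_j$ are real if the cocycle is, and are flat on every $\Sigma_b$ on which the cocycle is flat.*

*Proof.* Suppose that $g_1,\dots,g_{j-1}$ are already invariant. Write $g_j=X_j\chi+F$ by Lemma 2. Since $X_kg_j=X_jg_k$ for all $k$, (i) shows that $F$ is invariant. For $k<j$ we have $X_kg_j=X_jg_k=0$, so $X_k\chi=0$ by (ii). Hence the first $j$ entries of the cocycle $(g_k-X_k\chi)_k$ are invariant. Repeat until $j=n$. ∎

## 3. Proof of Theorem A from Theorem B

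Let $\mathcal C$ be the space of invariant functions on $\Omega$. Since $[q_j,\cdot]_\star=X_j$, the commutant of $Q$ is $\mathcal C[[h]]$. In particular this is an algebra under $\star$.

**The algebra $\mathcal C[[h]]$ is commutative.** A $\star$-monomial in $q$ differs from the corresponding ordinary monomial by invariant polynomials of lower degree. By (E2) and induction, every polynomial in $q$ is a $\star$-polynomial in $q$ over $\mathbb C[h]$. It therefore $\star$-commutes with every $f\in\mathcal C$.

Now let $g\in\mathcal C$ and $z\notin\Sigma$. By (E1), $g$ agrees at $z$, to any prescribed order, with a polynomial in $q$. So every coefficient of $[f,g]_\star$ vanishes at $z$, and by continuity everywhere.

**Proof of (a).** In Darboux–Williamson coordinates, the principal symbols are $Aq+O(|z|^3)$ with $A$ a constant invertible matrix. Apply Theorem B to $A^{-1}p$, and conjugate by the operator $U_0$ of (S2). We obtain $\star$-commuting full symbols $\mathbf p=(\mathbf p_1,\dots,\mathbf p_n)$ whose leading term $f$ is invariant.

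By Lemma 1, $df=a\,dq$, where $a$ is an invariant matrix with $a(0)=A$. Fix $\Omega$ so small that all this holds on $\Omega$ and $a$ is invertible there.

Suppose that, for some $m\ge1$,
$$\mathbf p=N+h^ma\rho+O(h^{m+1}),\qquad N\in\mathcal C[[h]]^n,\quad\rho\in C^\infty(\Omega)^n.$$
This holds for $m=1$ with $N=f$. Since $[N_k,N_l]_\star=0$, the coefficient of $h^m$ in $[\mathbf p_k,\mathbf p_l]_\star=0$ is
$$\sum_{i,j}a_{ki}a_{lj}(X_i\rho_j-X_j\rho_i)=0.$$
So $\rho$ is a cocycle. Lemma 3 gives $\rho=X\chi+F$, where $X\chi=(X_j\chi)_j$.

Solve $\dot v=-ih^{m-1}\chi\star v$, $v(0)=1$, order by order in $h$, and put $v_m=v(1)$. This symbol is invertible, and it is unitary if $\chi$ is real. Since $\{\chi,f\}=-aX\chi$,
$$v_m^{-1}\star\mathbf p\star v_m=\mathbf p+h^m\{\chi,f\}+O(h^{m+1})=N+h^maF+O(h^{m+1}).$$
This advances the induction, on the same $\Omega$.

As $v_m=1+O(h^{m-1})$, the product $v_1\star v_2\star\cdots$ converges formally. Let $V$ quantize it. Then $U=U_0V$ satisfies (a). In the self-adjoint case, $\mathbf p$, $N$ and $\chi$ are real at every step, so $U$ is microlocally unitary.

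**Proof of (b).** Let $N=f+hN^{(1)}+\cdots$ be the final symbol. By Lemma 1, $f=Mq$ with $M$ invariant, and $M(0)=A$. Start from $\mathcal M=M$ and $\alpha=0$. Suppose that
$$N-\mathcal M\star(q-\alpha)=h^mR+O(h^{m+1}).$$
Then $R$ is invariant. Put $\alpha^{(m)}=-M(0)^{-1}R(0)$. By Lemma 1, $R+M\alpha^{(m)}=M^{(m)}q$ with $M^{(m)}$ invariant. Adding $h^mM^{(m)}$ to $\mathcal M$ and $h^m\alpha^{(m)}$ to $\alpha$ removes $R$. The resulting $\mathcal M$ is invertible near $0$ because $M(0)$ is.

**Proof of (c).** For $m=1$ we have $R=N^{(1)}$, because $M\star q=Mq+O(h^2)$. It remains to show that $N^{(1)}(0)=\operatorname{sub}P(z_0)$.

Since $p_j$ vanishes to second order at $z_0$, we can write microlocally
$$P_j=\sum_k(A_kB_k+B_kA_k)+hS,$$
where the principal symbols of $A_k$ and $B_k$ vanish at $z_0$. By (S1), $\operatorname{sub}P_j(z_0)$ is the value at $z_0$ of the principal symbol of $S$. By (S2), this description is preserved under conjugation by $U$. ∎

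## 4. Flat perturbations

From now on all functions are real germs at $0$. A *unit* is a germ that does not vanish at $0$.

A *face* is a subspace $L$ that is a sum of blocks. Write $z=(y,w)$ with $y\in L$ and $w\in L^\perp$. Let $I$ index the forms $q_i(y)$ and $J$ the forms $q_j(w)$. Put
$$D=\bigcup_{b\subset L}\Sigma_b,\qquad\partial L=D\cap L,\qquad\delta(y)=\prod_{i\in I}|\nabla q_i|^2.$$
Thus $\partial L$ is the union of the proper subfaces of $L$, and $D=\partial L\times L^\perp$.

Let $L\neq\{0\}$. By (E3), a function on $L$ that is flat on $\partial L$ is divisible by $\delta$, with flat quotient. In particular,
$$\text{unit}\cdot\delta+\text{flat}=\text{unit}\cdot\delta.\tag{1}$$

**Lemma 4** (straightening). *Let $L\ne\{0\}$, and let $\sigma:L\to L^\perp$ be flat on $\partial L$. There is a symplectic germ $\phi$ that maps $L$ onto the graph of $\sigma$, with $\phi-\mathrm{id}$ flat on $D$.*

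*Proof.* For $s\in[0,1]$ put $e=w-s\sigma(y)$. The matrix $(\{e_k,e_l\})$ is invertible near $0$. Define $\nu$ by $\sum_k\nu_k\{e_k,e_l\}=\sigma_l$, and put $K_s=\sum_k\nu_ke_k$. Then $K_s$ is flat on $D$, and $(\partial_s+H_{K_s})e=0$ wherever $e=0$. The time-one map of $H_{K_s}$ is the required germ. ∎

**Lemma 5.** *Let $L\ne\{0\}$, and let $G(y,t)$ be a germ $L\times\mathbb R^k\to\mathbb R^k$. Suppose that $G(y,0)$ is flat on $\partial L$ and that $\det\partial_tG(y,0)=\text{unit}\cdot\delta$. Then $G(y,t(y))=0$ for some germ $t(y)$ flat on $\partial L$. For small $y\notin\partial L$, the zero set of $G$ coincides near $(y,t(y))$ with the graph of $t$.*

*Proof.* Let $A=\partial_tG(y,0)$, with determinant $\Delta$ and adjugate $A'$. By Taylor's formula,
$$G(y,\Delta\eta)=G(y,0)+\Delta A\eta+\Delta^2R(y,\eta),\qquad R=O(|\eta|^2).$$
Since $AA'=\Delta$, it suffices to solve
$$\eta+A'R(y,\eta)=-A'G(y,0)/\Delta^2.$$
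The right side is smooth and flat on $\partial L$. The ordinary implicit function theorem gives $\eta$ as a smooth function of $y$ and of the right side, vanishing when the latter vanishes. So $t=\Delta\eta$ is flat on $\partial L$.

By (1), $\det\partial_tG(y,t(y))=\text{unit}\cdot\delta$. This gives the last assertion. ∎

**Lemma 6.** *Let the components of $f$ Poisson commute, let $N=q+O(|z|^3)$ be invariant, and suppose that $f-N$ is flat on $\Sigma$. Then $f\circ\phi$ is invariant for some symplectic germ $\phi$ with $\phi-\mathrm{id}$ flat on $\Sigma$.*

*Proof.* In this proof, "flat" means flat on $\Sigma$. By Lemma 1, $dN=a\,dq$ with $a(0)=1$. By (E1) and (1), Lemma 5 applies, with $L=\mathbb R^{2n}$, to
$$G(z,t)=f\Big(z+\sum t_j\nabla q_j\Big)-N(z).$$
It gives a diffeomorphism $\psi$ with $\psi-\mathrm{id}$ flat and $f\circ\psi=N$. It remains to correct the symplectic form.

Write $\psi^*\omega=\omega+\beta$, where $\beta=d\gamma$ and $\gamma=\psi^*(\xi\,dx)-\xi\,dx$ is flat. The $N_k$ Poisson commute for both $\omega$ and $\psi^*\omega$. So $\ker dq$ is Lagrangian for both forms off $\Sigma$, and $\beta(X_i,X_k)=0$. By (E1) and (E3),
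$$\beta(\cdot,X_i)=\sum_jc_{ij}\,dq_j,\qquad\text{with }c_{ij}=\beta(\nabla q_j,X_i)/|\nabla q_j|^2\text{ flat}.$$

The family $(\gamma(X_i))_i$ is a cocycle, because $d\gamma(X_i,X_k)=0$. For each $j$, the family $(c_{ij})_i$ is also a cocycle, because Cartan's formula gives
$$\mathcal L_{X_k}\iota_{X_i}\beta=\iota_{X_i}d\,\iota_{X_k}\beta=\mathcal L_{X_i}\iota_{X_k}\beta.$$
By Lemma 3,
$$\gamma(X_i)=X_i\chi_0+\Gamma_i,\qquad c_{ij}=X_i\chi_j+C_{ij},$$
where all the functions are flat, and $\Gamma$ and $C$ are invariant.

For $s\in[0,1]$, put $\omega_s=\omega+s\beta$ and $F^s=-(1+sC)^{-1}\Gamma$. Define a flat vector field $V_s$ by
$$\omega_s(V_s,\cdot)=-\gamma+d\Big(\chi_0+s\sum_j\chi_jF^s_j\Big).\tag{2}$$
Then $\mathcal L_{V_s}\omega_s=-\beta$, so the flow $\phi_s$ of $V_s$ satisfies $\phi_s^*\omega_s=\omega$. Evaluating (2) on the $X_i$ gives
$$(1+sc)\,V_sq=-\Gamma+s(c-C)F^s=(1+sc)F^s.$$
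Hence $V_sq=F^s$ is invariant.

By Lemma 1 applied to $\Gamma$ and $C$, we have $dF^s=B_s\,dq$ with $B_s$ smooth in $(s,z)$. So $u_s=X_i(q\circ\phi_s)$ solves
$$\partial_su_s=(B_s\circ\phi_s)u_s,\qquad u_0=0.$$
Thus $q\circ\phi_1$ is invariant, and so is $N\circ\phi_1$. Take $\phi=\psi\circ\phi_1$. ∎

## 5. Proof of Theorem B

Lemma 6 needs an error that is flat on all of $\Sigma$. We spread flatness outwards from the origin, one face at a time.

**Proposition 7.** *Let $f$ be as in Theorem B, let $N=q+O(|z|^3)$ be invariant, and let $L$ be a face. Suppose that $f-N$ is flat on $\partial L$, in all $2n$ variables. Then there are a symplectic germ $\phi$ tangent to the identity and an invariant $N'=q+O(|z|^3)$ such that*

- *$f\circ\phi-N'$ is flat on $L$;*
- *$\phi-\mathrm{id}$ and $N'-N$ are flat on $D$.*

**Proposition 7 implies Theorem B.** Start with $N=q$ and treat the faces in order of increasing dimension, beginning with $\{0\}$, whose boundary is empty. When we reach $L$, its proper subfaces have been treated, so the hypothesis holds. Every earlier face misses some block of $L$ and therefore lies in $D$. So the flatness already obtained is preserved. The last face is $\mathbb R^{2n}$, where the conclusion is $f\circ\phi=N'$. ∎

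*Proof of Proposition 7.* We make successive changes of the permitted kind, keeping the names $f$ and $N$. Write $dN=a\,dq$ and $a_0(y)=a(y,0)$. The matrix $a_0$ is invariant, and $a_0(0)=1$.

If $L=\{0\}$, only Step 4 is needed. If $L=\mathbb R^{2n}$, only Step 2 is needed.

**Step 1: make the fields $H_{f_k}$ tangent to $L$.** For $\mu\in\mathbb R^I$ put $f_\mu=\sum_{j\in J}f_j+\sum_{i\in I}\mu_if_i$. Consider the following equations for $(w,\mu)$, with parameter $y$:
$$\partial_wf_\mu=0,\qquad df_\mu(\nabla q_i)=0\quad(i\in I).\tag{3}$$

First replace $f$ by $N$. Then $dN_\mu=\sum c_k\,dq_k$, where the $c_k$ are affine in $\mu$. At $z=0$ we have $c_i=\mu_i$ for $i\in I$ and $c_j=1$ for $j\in J$. The equations become
$$\sum_{j\in J}c_j\,\partial_wq_j=0,\qquad c_i|\nabla q_i|^2=0\quad(i\in I).$$
They have the smooth solution $w=0$, $\mu=\mu_0(y)$, where $\mu_0$ solves the linear system $c_i=0$, $i\in I$. The Jacobian in $(w,\mu)$ at this solution is block triangular, with determinant $\text{unit}\cdot\delta$.

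Returning to $f$ changes the values and the Jacobian there by functions flat on $\partial L$. So Lemma 5, with $t=(w,\mu-\mu_0(y))$, gives a solution $w=\sigma(y)$, $\mu=\mu(y)$ of (3), with $\sigma$ flat on $\partial L$.

Fix a small $y\notin\partial L$, and put $z=(y,\sigma(y))$ and $\mu=\mu(y)$. The vectors $\partial_w$, $\nabla q_i$, $H_{f_i}$ ($i\in I$) form a basis at $z$. Indeed, up to flat terms $H_{f_i}=\sum_{k\in I}(a_0)_{ik}X_k$ there, so their determinant is $\text{unit}\cdot\delta$ by (E1) and (1).

By (3) and commutativity, $df_\mu$ annihilates this basis. So $z$ is a critical point of $f_\mu$. The flow of $H_{f_k}$ preserves $f_\mu$, and therefore moves $z$ through solutions of (3). By the local uniqueness in Lemma 5, $H_{f_k}$ is tangent to the graph of $\sigma$ at $z$. By continuity it is tangent to the whole graph.

Compose $f$ with the map of Lemma 4. All the $H_{f_k}$ are now tangent to $L$, which means that $\partial_wf=0$ on $L$.

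**Step 2: normalize on $L$.** Since $\partial_wf=0$ on $L$, the restrictions $f_k|_L$ Poisson commute. Apply Lemma 6 on $L$ to $(f_i|_L)_{i\in I}$, and extend the resulting map by the identity in $w$.

The $f_i|_L$, $i\in I$, are now invariant. By Lemma 1, their Hamiltonian fields are obtained from the $X_i$, $i\in I$, by an invertible matrix. Hence every $f_k|_L$ is invariant.

Add to $N$ the function $(f-N)(y,0)$, which is invariant and flat on $D$. Since $\partial_wN=0$ on $L$, we now have $f-N=O(|w|^2)$.

**The equation at order $m$.** Suppose that $f=N+a_0\rho+O(|w|^{m+1})$, where $\rho$ is a homogeneous polynomial of degree $m\ge2$ in $w$. Then $\rho$ is flat on $D$. As in Section 3, take the terms of degree $m$ in $\{f_k,f_l\}=0$ and cancel the two factors $a_0$. This gives
$$X_i\rho_j-X_j\rho_i=\begin{cases}\{\rho_j,\rho_i\}_w,&m=2,\\0,&m\ge3,\end{cases}\tag{4}$$
where $\{\,,\}_w$ is the bracket in $w$ alone.

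When the right side vanishes, Lemma 3 gives
$$\rho=X\chi+F,\qquad F\text{ invariant},\quad\chi,F\text{ flat on }D.\tag{5}$$
The $X_j$ preserve the degree in $w$. So we may keep only the Taylor terms of degree $m$ of $\chi$ and $F$.

**Step 3: order two.** Let $\mathfrak c$ be the span of the $q_j$, $j\in J$, and choose a generic element $q_\lambda=\sum_{j\in J}\lambda_jq_j$. By (E2), the quadratic forms in $w$ split as $\mathfrak c\oplus\mathfrak m$, the kernel and the image of $\{q_\lambda,\cdot\}$. Brackets with $\mathfrak c$ preserve this splitting. Put $\rho_\lambda=\sum_{j\in J}\lambda_j\rho_j$.

The map $(c,\tau)\mapsto(q_\lambda+c)\circ\exp(-H_\tau)$ on $\mathfrak c\times\mathfrak m$ has the invertible differential $(c,\tau)\mapsto c+\{q_\lambda,\tau\}$ at $0$. So there is $\tau_y\in\mathfrak m$, smooth in $y$ and flat on $\partial L$, with
$$\big(q_\lambda+\rho_\lambda(y,\cdot)\big)\circ\exp H_{\tau_y}\in\mathfrak c.$$
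The time-one map of the Hamiltonian $(y,w)\mapsto\tau_y(w)$ fixes $L$ pointwise. Its differential at $(y,0)$ is $\mathrm{id}\times\exp H_{\tau_y}$.

For fixed $y$, the function $\sum_{j\in J}\lambda_j(a_0(y)^{-1}f)_j$ is critical at $(y,0)$, and its quadratic part in $w$ there is $q_\lambda+\rho_\lambda(y,\cdot)$. So after composing $f$ with this time-one map, $\rho_\lambda$ takes values in $\mathfrak c$.

Now (4) gives, for every $i=1,\dots,n$,
$$X_i\rho_\lambda=\{q_\lambda+\rho_\lambda,\rho_i\}_w.$$
The left side lies in $\mathfrak c$. For small $y$, the operator $\{q_\lambda+\rho_\lambda,\cdot\}_w$ annihilates $\mathfrak c$ and maps $\mathfrak m$ bijectively onto itself. Hence every $\rho_i$ takes values in $\mathfrak c$, and the right side of (4) vanishes.

Take $\chi$ and $F$ from (5), and project them onto $\mathfrak c$. This preserves (5). Then $\{\chi,f\}=-a_0X\chi+O(|w|^3)$. The flow of $\chi$ preserves the $q_j(w)$ and moves $y$ by $O(|w|^2)$. Integrating along it gives
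$$f\circ\exp H_\chi=f-a_0X\chi+O(|w|^3)=N+a_0F+O(|w|^3).$$
So we may assume that $f-N=O(|w|^3)$.

**Step 4: higher orders.** This is Birkhoff's procedure along $L$. Fix $\Omega$ on which the present data are defined and $a_0$ is invertible. We work with Taylor series in $w$ whose coefficients lie in $C^\infty(\Omega\cap L)$.

If $\chi=O(|w|^3)$, then $H_\chi$ raises the order in $w$. So the series $e^{H_\chi}$ is defined and preserves brackets. Suppose that we have found $\chi=\chi^{(3)}+\dots+\chi^{(m-1)}$ and invariant $F^{(3)},\dots,F^{(m-1)}$ with
$$e^{H_\chi}f=N+a_0\big(F^{(3)}+\dots+F^{(m-1)}\big)+a_0\rho+O(|w|^{m+1}),$$
where superscripts give the degree in $w$, and $\rho$ has degree $m$. For $m=3$ the sums are empty.

The added invariant terms are $O(|w|^3)$ and do not affect the computation of (4). So (5) gives $\rho=X\chi^{(m)}+F^{(m)}$. Adding $\chi^{(m)}$ to $\chi$ changes $e^{H_\chi}f$ by $-a_0X\chi^{(m)}+O(|w|^{m+1})$. This advances the induction.

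Let $\chi$ be a Borel sum of $\sum\chi^{(m)}$ in $w$, and put $\phi=\exp H_\chi$. By (E2), each $F^{(m)}$ is a homogeneous polynomial in $(q_j)_{j\in J}$. Let $N'-N$ be a Borel sum of $\sum a_0F^{(m)}$ in these variables. Then $N'$ is invariant, and $\phi-\mathrm{id}$ and $N'-N$ are flat on $D$.

By Taylor's formula in the time variable of the flow, the Taylor series of $f\circ\phi$ along $L$ is $e^{H_\chi}f$. Hence $f\circ\phi-N'$ is flat on $L$. ∎

This completes the proofs of Theorems B and A.

## References

[Ch] M. Chaperon, *Normalisation of the smooth focus-focus: a simple proof*, with an appendix by Jiang Kai, Acta Math. Vietnam. 38 (2013).

[CV] Y. Colin de Verdière and J. Vey, *Le lemme de Morse isochore*, Topology 18 (1979), 283–293.

[DM] J.-P. Dufour and P. Molino, *Compactification d'actions de $\mathbb R^n$ et variables action-angle avec singularités*, in Symplectic Geometry, Groupoids, and Integrable Systems, Springer, 1991.

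[E1] L. H. Eliasson, *Hamiltonian systems with Poisson commuting integrals*, thesis, Stockholm, 1984.

[E2] L. H. Eliasson, *Normal forms for Hamiltonian systems with Poisson commuting integrals – elliptic case*, Comment. Math. Helv. 65 (1990), 4–35.

[GS] V. Guillemin and D. Schaeffer, *On a certain class of Fuchsian partial differential equations*, Duke Math. J. 44 (1977), 157–199.

[Mi] E. Miranda, *On symplectic linearization of singular Lagrangian foliations*, thesis, Barcelona, 2003.

[MV] E. Miranda and S. Vũ Ngọc, *A singular Poincaré lemma*, Int. Math. Res. Not. 2005, 27–45; arXiv:math/0405430.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

[T] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.

[V] S. Vũ Ngọc, *Formes normales semi-classiques des systèmes complètement intégrables au voisinage d'un point critique de l'application moment*, Asymptot. Anal. 24 (2000), 319–342; arXiv:math/9803027.

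[VW] S. Vũ Ngọc and C. Wacheux, *Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity*, Acta Math. Vietnam. 38 (2013); arXiv:1103.3282.

[Wa] R. Wang, *On Integrable Systems & Rigidity for PDEs with Symmetry*, thesis, Utrecht, 2017; arXiv:1712.00808.

[Wi] J. Williamson, *On the algebraic problem concerning the normal forms of linear dynamical systems*, Amer. J. Math. 58 (1936), 141–163.

[Z] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
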